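\documentclass[10pt,leqno]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\dd}{\,{\mathrm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\Cp}{\operatorname{cap}}
\newcommand{\WD}{W^{1,p}_D}
\newcommand{\tW}{\widetilde W^{1,p}_D}

\begin{document}

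\title[Hardy's inequality]{Necessary and sufficient conditions for Hardy's inequality with a partial Dirichlet condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26D10, 46E35, 31C45}
\keywords{Hardy's inequality, mixed boundary conditions, Gromov hyperbolic domains, capacities on trees}

\begin{abstract}
We characterize Hardy's inequality for functions that vanish on a closed part of the boundary of a bounded domain, assuming neither thickness, nor a Poincar\'e inequality, nor an extension operator. The characterization is an explicit condition on dyadic cubes if the Neumann part bounds a Gromov hyperbolic domain, in particular for all finitely connected planar domains.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $\Omega\subset\R^d$ be a bounded domain, let $D\subset\partial\Omega$ be closed and let $p\in{]1,\infty[}$. We study Hardy's inequality
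\begin{equation}\label{e-hardy}
 \int_\Omega\Big|\frac{u}{\dist_D}\Big|^p\dd x\le c\int_\Omega|\nabla u|^p\dd x
\end{equation}
for Sobolev functions that vanish on $D$. Maz'ya \cite[Ch.~2]{Maz} reduced inequalities of this type to a capacity estimate that must be checked on all compact sets. For $D=\partial\Omega$, more accessible sufficient conditions are that the complement is uniformly fat, by Ancona \cite{Anc}, Lewis \cite{Lew88} and Wannebo \cite{Wan}, or that it is uniformly thin, see \cite{Aik,KZ,Leh}.

For mixed boundary conditions Egert, Haller-Dintelmann and Rehberg \cite[Thm.~3.1]{EHR}, extending \cite{ABHR}, proved \eqref{e-hardy} under three hypotheses: $D$ is $l$-thick for some $l>d-p$, Poincar\'e's inequality holds on $\WD(\Omega)$, and there is a bounded linear extension operator $\WD(\Omega)\to\WD(\R^d)$. They single out the last one as the main restriction and show that it is needed only near $D$. Bechtel, Brown, Haller-Dintelmann and Tolksdorf \cite{BBHT} later constructed such operators for a wider class of domains. Very recently Hara \cite{Hara} treated arbitrary closed sets $D$, with a capacitary weight in place of $\dist_D^{-p}$, on Sobolev extension domains. All these results pass through an extension to $\R^d$, and the conditions they give for \eqref{e-hardy} are only sufficient.

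Here we replace the three hypotheses by necessary and sufficient conditions. Our first result is an explicit one. We arrange dyadic cubes in a tree, record the effect of $D$ in a damping factor, and test one inequality per cube. The condition is sufficient on every bounded domain. It is also necessary if $\Omega$ can be enlarged across $D$ to a Gromov hyperbolic domain. This asks nothing of $D$ and allows cracks, cusps and narrow passages in the Neumann part $\partial\Omega\setminus D$. It covers every finitely connected bounded planar domain with every choice of $D$ and $p$. Moreover, $\dist_D^{-p}$ may be replaced by any weight.

Trees have long served as models for Sobolev spaces. We draw on Evans and Harris \cite{EH} and L\'opez-Garc\'ia and Ojea \cite{LO} for irregular domains, on Buckley and Koskela \cite{BK} for the use of separating balls in necessity proofs, and on Arcozzi, Rochberg, Sawyer and Wick \cite{ARS,ARSW} for testing conditions and capacities on trees. What we add, in Section~\ref{sec-tree}, is a two-sided comparison between the domain and the tree that respects an arbitrary Dirichlet condition.

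We do not claim that the explicit condition is necessary without hyperbolicity. Our second result, proved in Section~\ref{sec-all}, is less explicit but holds for all bounded domains: \eqref{e-hardy} is equivalent to a non-concentration estimate together with a test on one function per scale. Section~\ref{sec-N} shows that the former follows from extendability, or merely from a Sobolev inequality, and that the Poincar\'e hypothesis in \cite[Thm.~3.1]{EHR} is redundant. In Section~\ref{sec-inner} we deduce a one-line geometric criterion for thick Dirichlet parts of inner uniform domains. Finally, Section~\ref{sec-local} localizes the first result.

\section{Notation}

\noindent Throughout, $d\ge2$, $p\in{]1,\infty[}$ and $p'=p/(p-1)$. The set $\Omega\subset\R^d$ is a bounded domain and $D\subset\partial\Omega$ is closed and non-empty. We write
\[
 \delta:=\dist_D,\qquad \Gamma:=\partial\Omega\setminus D,\qquad \Omega_r:=\{x\in\Omega:\delta(x)<r\}.
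\]
Functions are real-valued and $c$ is a generic positive constant. Cubes are closed, $\ell(Q)$ is the side length of $Q$ and $\lambda Q$ is its concentric dilate. The uncentered Hardy--Littlewood maximal operator $M$ acts on functions extended by zero. With the Hausdorff content $\mathcal H_l^\infty(E):=\inf\{\sum r_j^l:E\subset\bigcup B(x_j,r_j)\}$, $l>0$, the set $D$ is \emph{$l$-thick} if $\mathcal H^\infty_l(D\cap B(x,r))\ge cr^l$ for all $x\in D$ and $r\le\diam\Omega$.

\begin{definition}
The space $\WD(\Omega)$ is the closure in $W^{1,p}(\Omega)$ of the restrictions of functions in $C_0^\infty(\R^d\setminus D)$, and $\WD(\R^d)$ is defined likewise. The space $\tW(\Omega)$ is the closure of the set of all $u\in W^{1,p}(\Omega)$ that \emph{vanish near $D$}, that is, on some $\Omega_r$.
\end{definition}

The first space is that of \cite{EHR}. The second contains it and, like the one in \cite{BBHT}, distinguishes the two sides of a crack. Let $V$ be either of them. By Fatou's lemma, weighted inequalities such as \eqref{e-hardy} need only be proved for $u\in V$ vanishing near $D$. By approximation and weak compactness, $V$ is stable under multiplication by Lipschitz functions on $\R^d$, and $\Phi(u,v)\in V$ if $u,v\in V$ and $\Phi$ is Lipschitz with $\Phi(0,0)=0$.

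\section{Main results}

\noindent We begin with the objects in the explicit criterion.

\begin{definition}
An \emph{envelope} of $(\Omega,D)$ is a bounded domain $\Xi\supset\Omega$ with $\Xi\cap\partial\Omega\subset D$. A bounded domain $\Xi$ is \emph{hyperbolic} if it is Gromov hyperbolic in the quasihyperbolic metric $|\mathrm dx|/\dist_{\partial\Xi}(x)$.
\end{definition}

The domain $\Omega$ itself is always an envelope. Fix an envelope $\Xi$ and a Whitney decomposition $\cW$ of $\Xi$ into dyadic cubes with $\diam Q\le\dist(Q,\partial\Xi)\le4\diam Q$. Let $\cT$ consist of these cubes and all their dyadic subcubes. Two distinct cubes of $\cT$ are \emph{adjacent} if they intersect and their side lengths differ by a factor of at most $4$. This makes $\cT$ and $\cW$ connected graphs of bounded degree.

Choose a root $Q_0\in\cW$. For every other $Q\in\cW$ choose as its \emph{parent} $\hat Q$ an adjacent Whitney cube that is one step closer to $Q_0$ in the graph $\cW$. For $Q\in\cT\setminus\cW$ let $\hat Q$ be the dyadic parent. Now $\cT$ is a rooted tree, and the \emph{generation} of a cube is its number of steps to the root. We write $R\preceq Q$ if $R$ equals $Q$ or descends from it, and call $S(Q):=\bigcup_{R\preceq Q}R$ the \emph{shadow} of $Q$. We also give the root a formal parent $\hat Q_0$.

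Let $D_n$ be the union of all dyadic cubes of side length $2^{-n}$ that meet $D$. These are neighborhoods of $D$ that decrease to $D$. Put $\sigma_Q:=\ell(Q)^{d-p}$ and
\[
 \Cp_n(Q):=\inf\Big\{\sum_{R\preceq Q}\sigma_R|y_R-y_{\hat R}|^p:\ y_{\hat Q}=1,\ y_R=0\text{ if }R\preceq Q\text{ and }R\subset D_n\Big\}.
\]
This is the conductance of a tree network, governed by the series and parallel law \eqref{e-rec} below. It is at most $\sigma_Q$ and decreases in $n$. Set
\[
 k^n_Q:=\big(\Cp_n(Q)/\sigma_Q\big)^{1/(p-1)},\qquad k_Q:=\lim_{n\to\infty}k^n_Q.
\]
We shall see that $k_Q<1$. Given $m\in\N$, let $N(Q)$ be the set of cubes of the same generation as $Q$ whose distance to $Q$ in the adjacency graph is at most $m$. The \emph{damping factors} are
\[
 k_Q^*:=\max_{R\in N(Q)}k_R,\qquad g_Q:=\prod_{P\succeq Q}(1-k_P^*),\qquad g(x):=\prod_{P:\,x\in S(P)}(1-k^*_P).
\]
They depend only on the sizes and adjacencies of the cubes and on their position relative to $D$.

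\begin{theorem}[Explicit criterion]\label{t-tree}
Let $\Xi$ be an envelope of $(\Omega,D)$ and let $\omega:\Omega\to[0,\infty[$ be measurable and not a.e.\ zero, for instance $\omega=\delta^{-p}$. Put $\nu_Q:=\int_{\Omega\cap S(Q)}g^p\omega\dd x$ and consider the condition
\begin{equation}\label{e-C}\tag{C}
 k_{Q_0}>0,\quad\nu_{Q_0}<\infty,\quad
 \sum_{R\preceq Q}\Big(\frac{\ell(R)^{1-d/p}\,\nu_R}{g_R}\Big)^{p'}\le K\nu_Q\quad(Q\in\cT),
\end{equation}
where $K$ is some constant.
\begin{enumerate}
\item If \eqref{e-C} holds for some $m$, then
\begin{equation}\label{e-weighted}
 \int_\Omega|u|^p\omega\dd x\le c\int_\Omega|\nabla u|^p\dd x,\qquad u\in\tW(\Omega).
\end{equation}
\item If $\Xi$ is hyperbolic, then there is $m_0$, depending only on $\Xi$, such that \eqref{e-weighted} implies \eqref{e-C} for every $m\ge m_0$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r-scope}
\begin{enumerate}
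\item Bounded uniform and inner uniform domains are hyperbolic, and so are their bounded quasiconformal images and all bounded finitely connected planar domains, see \cite{BHK,KRZ}.
\item If $D=\partial\Omega$, then any ball containing $\Omega$ is a hyperbolic envelope. If $d=2$ and $\Gamma$ lies in the union $E$ of finitely many components of $\partial\Omega$, take a ball $B\supset\overline\Omega$. The component of $B\setminus E$ containing $\Omega$ is then a finitely connected envelope. In both cases \eqref{e-C} characterizes Hardy's inequality on $\tW(\Omega)$ with no further assumption.
\item If restrictions of $C_0^\infty(\R^d)$-functions are dense in $W^{1,p}(\Xi)$, then $\tW(\Omega)=\WD(\Omega)$: extend by zero to $\Xi$, approximate, and cut off near $D$. This applies if $\Xi$ is uniform \cite{Jon} or a planar Jordan domain \cite{Lew87}.
\item The choice $\omega=1$ characterizes Poincar\'e's inequality.
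\end{enumerate}
\end{remark}

We turn to arbitrary bounded domains. Let $V$ be $\WD(\Omega)$ or $\tW(\Omega)$. For $r>0$ let $w_r$ be the unique minimizer in $V$ of
\[
 w\mapsto\int_\Omega r^p|\nabla w|^p+|1-w|^p\dd x.
\]
For pure Dirichlet conditions this resolvent is also the main tool in \cite{Hara}. The set $\{w_r>1/2\}$ is the part of $\Omega$ where the Dirichlet condition has little effect at scale $r$. For $y\in\Omega$ put
\[
 A_ru(y):=\Big(\frac1{|\Omega\cap B(y,3r)|}\int_{\Omega\cap B(y,3r)}|u|^p\dd x\Big)^{1/p}.
\]

\begin{theorem}[Arbitrary domains]\label{t-all}
Hardy's inequality \eqref{e-hardy} holds on $V$ if and only if there is $K$ such that for all $r>0$
\begin{align}
 \int_{\Omega_r}\big(|u|-KA_ru\big)_+^p&\le Kr^p\int_\Omega|\nabla u|^p&&(u\in V),\label{e-N}\tag{N}\\
 \int_{B(x,r)\cap\{w_r>1/2\}}\delta^{-p}&\le Kr^{-p}\,|\Omega\cap B(x,2r)|&&(x\in\R^d).\label{e-T}\tag{T}
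\end{align}
\end{theorem}

The non-concentration condition \eqref{e-N} is often automatic, and then \eqref{e-T} alone decides.

\begin{theorem}\label{t-N}
Each of the following implies \eqref{e-N}.
\begin{enumerate}
\item Every $u\in V$ has an extension in $W^{1,p}(\R^d)$.
\item For all $u\in V$ it holds $\|u\|_{L^p(\Omega)}\le c\,|\{u\ne0\}|^{1/d}\|u\|_{W^{1,p}(\Omega)}$. This is the case if $p<d$ and $V\hookrightarrow L^{dp/(d-p)}(\Omega)$.
\end{enumerate}
\end{theorem}

We also obtain \cite[Thm.~3.1]{EHR} without its second hypothesis and without linearity of the extension.

\begin{proposition}\label{p-EHR}
If $D$ is $l$-thick for some $l>d-p$ and every $u\in\WD(\Omega)$ has an extension in $\WD(\R^d)$, then \eqref{e-hardy} holds on $\WD(\Omega)$.
\end{proposition}

For the last result let $d_\Omega(x,x')$ be the infimum of the lengths of curves joining $x$ and $x'$ in $\Omega$. The domain is \emph{inner uniform} if for some $\eps\in{]0,1]}$ any $x,x'\in\Omega$ are joined by a curve $\gamma:[0,L]\to\Omega$, parametrized by arc length, with
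\[
 L\le d_\Omega(x,x')/\eps,\qquad\dist_{\partial\Omega}(\gamma(t))\ge2\eps\min\{t,L-t\}.
\]
Let $\delta_\Omega(x)$ be the infimum of the lengths of curves from $x$ to $D$ that run in $\Omega$ except for their endpoint. Let $D_x$ be the set of endpoints of such curves of length at most $2\delta_\Omega(x)$. We call $D$ \emph{$l$-thick from inside} if $\mathcal H_l^\infty(D_x)\ge c\,\delta_\Omega(x)^l$ for all $x\in\Omega$.

\begin{theorem}\label{t-inner}
Let $\Omega$ be inner uniform and let $D$ be $l$-thick from inside for some $l>d-p$. Then \eqref{e-hardy} holds on $\tW(\Omega)$ if and only if
\begin{equation}\label{e-aikawa}
 \int_{B(x,r)\cap\{\delta_\Omega>r\}}\delta^{-p}\le c\,r^{d-p},\qquad x\in\R^d,\ r>0.
\end{equation}
\end{theorem}

\section{Preliminaries}

\subsection{Analysis on the tree}
For functions on $\cT$ write $\|a\|^p:=\sum_Q\sigma_Q|a_Q|^p$ and $\Delta y_Q:=y_Q-y_{\hat Q}$. A \emph{branch} of $x\in\Xi$ is a sequence $(Q_i)_{i\ge0}$ that starts at the root, satisfies $\hat Q_{i+1}=Q_i$, and eventually consists of non-Whitney cubes containing $x$. Every point has a branch. Almost every $x$ has exactly one, formed by the cubes $Q$ with $x\in S(Q)$.

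The first lemma is the testing theorem of \cite{ARS}. We recall the short proof.

\begin{lemma}\label{l-ARS}
Let $\nu$ be an absolutely continuous measure on $\Xi$ and let $\tau_Q>0$. Then $\int(\sum_Qa_Q\one_{S(Q)})^p\dd\nu\le c\sum_Q\tau_Qa_Q^p$ holds for all $a\ge0$ if and only if $\nu$ is finite and $\sum_{R\preceq Q}\tau_R^{1-p'}\nu(S(R))^{p'}\le K\nu(S(Q))$ for some $K$ and all $Q$.
\end{lemma}

\begin{proof}
Finiteness is necessary, as $a=\one_{\{Q_0\}}$ shows. The dual inequality is
\[
 \sum_R\tau_R^{1-p'}\Big(\int_{S(R)}h\dd\nu\Big)^{p'}\le c\int h^{p'}\dd\nu,\qquad h\ge0,
\]
and $h=\one_{S(Q)}$ gives the condition. Conversely, let $h^*$ be the maximal function of $h$ with respect to $\nu$ and the shadows. Apply the condition to the maximal cubes among those $R$ for which the $\nu$-mean of $h$ over $S(R)$ exceeds $t$. The sum of $\tau_R^{1-p'}\nu(S(R))^{p'}$ over all such $R$ is then at most $K\nu(\{h^*>t\})$. Integrate against $t^{p'-1}\dd t$ and use Doob's maximal inequality.
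\end{proof}

Next we recall the recursion for tree capacities, cf.\ \cite[Sec.~5]{ARSW}. If $Q\subset D_n$, then $k_Q^n=1$. Otherwise $\Cp_n(Q)=\min_t(\sigma_Q|1-t|^p+s|t|^p)$ with $s=\sum_{\hat R=Q}\Cp_n(R)$. At the minimum $\sigma_Q(1-t)^{p-1}=st^{p-1}=\Cp_n(Q)$. Hence $t=1-k^n_Q$ and
\begin{equation}\label{e-rec}
 \sigma_Q(k^n_Q)^{p-1}=(1-k^n_Q)^{p-1}\sum_{\hat R=Q}\sigma_R(k^n_R)^{p-1}\qquad(Q\not\subset D_n).
\end{equation}
As $D$ has no interior points, the limit $k$ satisfies \eqref{e-rec} for every $Q$. Since $\sum_{\hat R=Q}\sigma_R\le c\sigma_Q$, it follows that $\sup_Qk_Q<1$.

The following is a tree analogue of the capacitary Hardy inequality in \cite{Hara}.

\begin{lemma}\label{l-A}
If for some $n$ the function $y$ vanishes on all cubes $Q\subset D_n$, and $y_{\hat Q_0}:=y_{Q_0}$, then $\|ky\|\le c\|\Delta y\|$ with $c$ depending only on $p$.
\end{lemma}

\begin{proof}
Put $E_Q:=\sigma_Qk_Q^{p-1}|y_{\hat Q}|^p$. By \eqref{e-rec}, the bound $(1-k)^{1-p}\ge1+(p-1)k$, the mean value theorem and Young's inequality,
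\begin{align*}
 \sigma_Q^{-1}\Big(\sum_{\hat R=Q}E_R-E_Q\Big)
 &\ge(p-1)|k_Qy_Q|^p-k_Q^{p-1}\big(|y_{\hat Q}|^p-|y_Q|^p\big)\\
 &\ge(p-1)|k_Qy_Q|^p-p|\Delta y_Q|\big(|k_Qy_Q|+|\Delta y_Q|\big)^{p-1}\\
 &\ge\tfrac{p-1}2|k_Qy_Q|^p-c|\Delta y_Q|^p.
\end{align*}
Multiply by $\sigma_Q$ and sum over all generations less than $j$. The left-hand side telescopes to at most the sum of the $E_R$ of generation $j$. This sum is at most $\|\Delta y\|^p$, because $E_R\le\Cp_n(R)|y_{\hat R}|^p\le\sum_{P\preceq R}\sigma_P|\Delta y_P|^p$. Let $j\to\infty$.
\end{proof}

In the other direction, damping produces functions that satisfy the Dirichlet condition and have controlled energy.

\begin{lemma}\label{l-B}
Let $n\in\N$ and let $b\ge0$ be finitely supported. Define $y_{\hat Q_0}:=0$ and recursively $z_Q:=y_{\hat Q}+b_Q$, $y_Q:=(1-k_Q^n)z_Q$. Then $y_Q=0$ for $Q\subset D_n$, and
\begin{equation}\label{e-B}
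 \Delta y=b-k^nz,\qquad\|k^nz\|^p\le p\sum_Q\sigma_Q(k^n_Qz_Q)^{p-1}b_Q.
\end{equation}
In particular, $\|\Delta y\|\le(p+1)\|b\|$.
\end{lemma}

\begin{proof}
Only the estimates need a proof. Put $E_Q:=\sigma_Q(k_Q^n)^{p-1}y_{\hat Q}^p$. Then
\[
 \sum_{\hat R=Q}E_R=\sigma_Q(k^n_Q)^{p-1}(1-k^n_Q)z_Q^p.
\]
Indeed, this follows from \eqref{e-rec} if $Q\not\subset D_n$, and otherwise both sides vanish. Since $z_Q^p-y_{\hat Q}^p\le pz_Q^{p-1}b_Q$, we get
\[
 \sigma_Q(k_Q^nz_Q)^p\le p\,\sigma_Q(k_Q^nz_Q)^{p-1}b_Q+E_Q-\sum_{\hat R=Q}E_R.
\]
Summing over generations and using $E_{Q_0}=0$ gives \eqref{e-B}. H\"older's inequality then yields $\|k^nz\|\le p\|b\|$.
\end{proof}

\subsection{Hyperbolic domains}
Write $\rho:=\dist_{\partial\Xi}$. We need the Gehring--Hayman and ball separation properties.

\begin{proposition}[\cite{BHK,BB}]\label{p-GH}
If $\Xi$ is hyperbolic, there is $C$ with the following property. If $\gamma_0$ is a quasihyperbolic geodesic and $\gamma$ is a curve in $\Xi$ with the same endpoints, then $\len\gamma_0\le C\len\gamma$, and $\gamma$ meets $B(z,C\rho(z))$ for every $z\in\gamma_0$.
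\end{proposition}

For $\lambda\ge3$ and $\beta:\cT\to[0,\infty[$ define
\[
 G_\beta:=\lambda\sum_{P\in\cW\setminus\{Q_0\}}\frac{\beta_P}{\ell(P)}\one_{\lambda P}+\lambda\sup_{P\in\cT\setminus\cW}\frac{\beta_P}{\ell(P)}\one_{3P}.
\]
Bojarski's lemma \cite[Lem.~4.2]{Boj} states that $\|\sum t_P\one_{\lambda P}\|_{L^p}\le c\|\sum t_P\one_P\|_{L^p}$ for $t_P\ge0$. Apply it to the first term, and bound the $p$-th power of the supremum by the sum of the $p$-th powers. This gives
\begin{equation}\label{e-G}
 \int_{\R^d}G_\beta^p\dd x\le c\sum_{P\ne Q_0}\sigma_P\beta_P^p.
\end{equation}

\begin{lemma}\label{l-curve}
If $\Xi$ is hyperbolic, there are $m_0$ and $\lambda$ with the following property. If $(Q_i)$ and $(R_i)$ are branches of distinct points $x,x'\in\Xi$, then there is $j\ge0$ such that
\begin{enumerate}
\item $Q_i$ and $R_i$ have distance at most $m_0$ in the adjacency graph for $i\le j$,
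\item $\sum_{i>j}(\beta_{Q_i}+\beta_{R_i})\le\int_\gamma G_\beta\dd s$ for all $\beta\ge0$ and all rectifiable curves $\gamma$ from $x$ to $x'$ in $\Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $\cW$ is quasi-isometric to $\Xi$ with the quasihyperbolic metric. So it is Gromov hyperbolic, its geodesic triangles are uniformly close to tripods, and its geodesics stay within bounded distance of the corresponding quasihyperbolic geodesics \cite[III.H.1.7, 1.9, 1.17]{BH}. Let $W=Q_s\ni x$ and $W'=R_t\ni x'$ be the last Whitney cubes of the branches. Up to these cubes the branches are geodesics in $\cW$. Let $j_0\le\min\{s,t\}$ be the integer part of the Gromov product of $W$ and $W'$ at $Q_0$. Then (i) holds for $i\le j_0$. Moreover, each Whitney cube $P\in\{Q_i,R_i\}$ with $i>j_0$ lies within bounded quasihyperbolic distance of a point $z_P$ on a geodesic $\gamma_0$ from $x$ to $x'$. In particular, $\rho(z_P)$ is comparable to $\ell(P)$ and $\dist(z_P,P)\le c\,\ell(P)$.

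Suppose $W\cap W'=\emptyset$ and take $j:=j_0$. Here $\ell(W),\ell(W')\le4|x-x'|$, because the Whitney cubes touching a given one are at least a quarter of its size. By Proposition~\ref{p-GH},
\[
 \rho(z_P)\le\rho(x)+\len\gamma_0\le c\len\gamma,
\]
and $\gamma$ meets $B(z_P,C\rho(z_P))$. So, if $\lambda$ is large, $\gamma$ has length at least $4\ell(P)/\lambda$ inside $\lambda P$. Each $P$ occurs at most twice in (ii). Hence the Whitney cubes contribute no more than the integral of the first term of $G_\beta$.

Suppose $W\cap W'\ne\emptyset$. Then $|s-t|\le1$ and $j_0\ge\max\{s,t\}-1$, so (i) holds for $i\le\max\{s,t\}$. Let $j\ge\max\{s,t\}$ be minimal with $\ell(Q_j)\le|x-x'|$. For $i\ge\max\{s,t\}$ the side lengths of $Q_i\ni x$ and $R_i\ni x'$ differ by a factor of at most $8$. Some point of $W\cap W'$ has all its coordinates between those of $x$ and $x'$. If $\max\{s,t\}<i\le j$, then $|x-x'|<2\ell(Q_i)$, so boundedly many adjacent cubes connect $Q_i$ to $R_i$ through this point. Thus (i) holds, and no Whitney cubes occur in (ii).

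In both cases the non-Whitney cubes in (ii) have side length at most $8|x-x'|$. Parametrize $\gamma$ by arc length starting from $x$. For such a cube $Q_i$, the curve lies in $3Q_i$ during the interval $]\ell(Q_i)/16,\ell(Q_i)/8[$, and these intervals are disjoint. The same holds for the $R_i$ starting from $x'$. So, if $\lambda\ge32$, these cubes contribute no more than the integral of the second term of $G_\beta$.
\end{proof}

\subsection{Potentials on thick sets}
The next estimate is the standard route to pointwise Hardy inequalities, cf.\ \cite{KL}.

\begin{lemma}\label{l-pot}
Let $q>1$ and $l>\max\{0,d-q\}$. If $E\subset B(x,r)$ satisfies $\mathcal H^\infty_l(E)\ge\alpha r^l$ and $f\ge0$, then, with $c=c(d,q,l,\alpha)$,
\[
 \inf_{\xi\in E}\int_{B(x,r)}f(z)\big(|z-x|^{1-d}+|z-\xi|^{1-d}\big)\dd z\le c\,r\,M(f^q)(x)^{1/q}.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ vanishes outside $B(x,r)$ and that $I:=\int f^q\in{]0,\infty[}$. Dyadic annuli bound the first term by $crMf(x)$. By the Vitali covering lemma, the points $\xi$ with $\int_{B(\xi,s)}f^q>L(s/r)^lI$ for some $s$ form a set of content at most $(5r)^l/L$. For $L=2\cdot5^l/\alpha$ some $\xi\in E$ lies outside this set. For this $\xi$, H\"older's inequality on the annuli of radii $s=2^{1-j}r$, $j\ge0$, bounds the second term by $c\sum_ss^{1-d/q}(s/r)^{l/q}I^{1/q}\le cr^{1-d/q}I^{1/q}$.
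\end{proof}

\section{Proof of Theorem~\ref{t-tree}}\label{sec-tree}

\noindent For $a:\cT\to[0,\infty[$ define the damped potential
\[
 Ta(x):=g(x)\sum_Q\frac{a_Q}{g_Q}\one_{S(Q)}(x),\qquad x\in\Omega.
\]
By Lemma~\ref{l-ARS} with $\mathrm d\nu=\one_\Omega g^p\omega\dd x$ and $\tau_Q=\sigma_Qg_Q^p$, condition \eqref{e-C} is equivalent to
\begin{equation}\label{e-Tbound}
 k_{Q_0}>0\quad\text{and}\quad\int_\Omega(Ta)^p\omega\dd x\le c\|a\|^p\quad(a\ge0).
\end{equation}
We show that every $u$ is dominated by a potential and, if $\Xi$ is hyperbolic, that every potential is dominated by a limit of admissible functions.

One observation is used in both directions. Let $(Q_i)$ be a branch of $x\in\Omega$. For large $i$ the cubes in $N(Q_i)$ are non-Whitney cubes in a fixed small neighborhood of $x$, and for large $n$ this neighborhood misses $D_n$. Hence there are $i_0$ and $n_0$, depending on $x$, such that
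\begin{equation}\label{e-eventually}
 k_R^n=0\qquad(R\in N(Q_i),\ i\ge i_0,\ n\ge n_0).
\end{equation}
In particular, for a.e.\ $x\in\Omega$ we have $g(x)=g_{Q_i}$ for large $i$.

\subsection*{Step 1: Mean values}
Let $u\in W^{1,p}(\Omega)$ vanish near $D$. We may assume $u\ge0$ and $u\ne0$. Since $\Xi\cap\partial\Omega\subset D$, extension by zero gives $u\in W^{1,p}(\Xi)$. Put $F:=M(|\nabla u|)$, so that $\|F\|_{L^p}\le c\|\nabla u\|_{L^p}$, and let $v_Q$ be the mean of $u$ over $Q$. For adjacent cubes, $\frac98Q$ and $\frac98R$ lie in $\Xi$ and overlap in a set of comparable measure. So Poincar\'e's inequality gives
\begin{equation}\label{e-poinc}
 |v_Q-v_R|\le C_0\,\ell(Q)\inf_QF
\end{equation}
whenever $Q$ and $R$ have distance at most $m$ in the adjacency graph. By telescoping, $|u(x)-v_Q|\le c\,\ell(Q)F(x)$ for a.e.\ $x\in Q$.

Let $\cA$ be the set of cubes with $v_Q\le4C_0\ell(Q)\inf_QF$. For a.e.\ $x\in Q\in\cA$ we have $u(x)\le c\,\ell(Q)F(x)$, and a.e.\ $x$ lies in at most one cube of each size. Jensen's inequality and a geometric series yield
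\begin{equation}\label{e-small}
 \sum_{Q\in\cA}\sigma_Qv_Q^p\le\int_\Xi u(x)^p\sum_{Q\in\cA,\,Q\ni x}\ell(Q)^{-p}\dd x\le c\int F^p.
\end{equation}

\subsection*{Step 2: A substitute of finite energy}
The norm $\|\Delta v\|$ is infinite in general, since each generation of subcubes may contribute the full energy of $u$. We construct $y$ with
\begin{equation}\label{e-y}
 v\le y\le3v,\qquad\|\Delta y\|\le c\|\nabla u\|_{L^p},
\end{equation}
where $y_{\hat Q_0}:=y_{Q_0}$. Let $F_Q$ be the least integer power of $2$ that is at least $\inf_QF$, and put
\[
 e_Q:=C_0\ell(Q)F_Q,\qquad t_Q:=\min\{e_Q,v_Q/2\},\qquad I_Q:=[v_Q+t_Q,\,3(v_Q-t_Q)].
\]
Then $\frac32v_Q\in I_Q\subset[v_Q,3v_Q]$. For $Q\in\cW$ put $y_Q:=\frac32v_Q$. For the other cubes let, recursively, $y_Q$ be the point of $I_Q$ nearest to $y_{\hat Q}$.

The Whitney cubes have disjoint interiors, so by \eqref{e-poinc} they contribute at most $c\int F^p$ to $\|\Delta y\|^p$. If $Q\notin\cW$, then $F_Q\ge F_{\hat Q}$, $e_{\hat Q}\le2e_Q$ and $|\Delta v_Q|\le e_Q$. At least one of the following cases occurs.
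\begin{enumerate}
\item $F_Q=F_{\hat Q}$ and $v_{\hat Q}\ge2e_{\hat Q}$. Then $t_{\hat Q}=2e_Q\ge t_Q+|\Delta v_Q|$. Hence $I_Q\supset I_{\hat Q}$ and $\Delta y_Q=0$.
\item $F_Q>F_{\hat Q}$. The endpoints of $I_Q$ and $I_{\hat Q}$ differ by at most $9e_Q$, so $\sigma_Q|\Delta y_Q|^p\le c|Q|F_Q^p$. For the cubes of this type that contain a typical point $x$, the numbers $F_Q$ are distinct powers of $2$ below $2F(x)$. These cubes therefore contribute at most $c\int F^p$.
\item $v_{\hat Q}<2e_{\hat Q}$. Then $\hat Q\in\cA$, and $|\Delta y_Q|\le3\cdot2^dv_{\hat Q}$ because $v_Q\le2^dv_{\hat Q}$. By \eqref{e-small} these cubes contribute at most $c\int F^p$.
\end{enumerate}
This proves \eqref{e-y}.

\subsection*{Step 3: Sufficiency}
Assume \eqref{e-Tbound}. For large $n$ the function $y$ vanishes on all cubes in $D_n$. So Lemma~\ref{l-A} gives $\|ky\|\le c\|\nabla u\|_{L^p}$. Given $Q$, choose $R\in N(Q)$ with $k_R=k^*_Q$. Either $v_Q\le2v_R$, and then $k_Q^*y_Q\le6k_Ry_R$, or $v_Q<2|v_Q-v_R|$, and then $Q\in\cA$. Each $R$ is chosen boundedly often and $\sigma_R$ is comparable to $\sigma_Q$. Together with \eqref{e-small} this gives $\|k^*y\|\le c\|\nabla u\|_{L^p}$.

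Put $a_{Q_0}:=y_{Q_0}$ and $a_Q:=|\Delta y_Q|+k_Q^*y_Q$ otherwise. As $k_{Q_0}>0$, the value at the root is controlled by $\|ky\|$. Thus $\|a\|\le c\|\nabla u\|_{L^p}$. For $Q\ne Q_0$,
\[
 y_Q-(1-k_Q^*)y_{\hat Q}=(1-k_Q^*)\Delta y_Q+k_Q^*y_Q\le a_Q,
\]
and induction gives $v_Q\le y_Q\le g_Q\sum_{P\succeq Q}a_P/g_P$. Passing to the limit along branches, we find $u\le Ta$ a.e.\ in $\Omega$. Now \eqref{e-Tbound} implies \eqref{e-weighted}.

\subsection*{Step 4: Test functions}
Let $\Xi$ be hyperbolic, take $m_0$ and $\lambda$ from Lemma~\ref{l-curve}, and let $m\ge m_0$. Given a finitely supported $a\ge0$, put $b_R:=\max_{Q\in N(R)}a_Q$, so that $\|b\|\le c\|a\|$. For $n\in\N$ let $y$ be given by Lemma~\ref{l-B} and put $\beta:=a+|\Delta y|$. Define on $\Xi$
\[
 u_n(x):=\min\Big\{\sum_Qa_Q,\ \inf_\gamma\int_\gamma G_\beta\dd s\Big\},
\]
where $\gamma$ runs over the rectifiable curves in $\Xi$ from $x$ to an interior point of $D_n$.

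Each Whitney cube contains only finitely many cubes with $\beta_R\ne0$. Indeed, let $R\notin\cW$ satisfy $\ell(R)<2^{-n}$ and $b_R=0$. Either $\hat R\subset D_n$ and $y_R=y_{\hat R}=0$, or no subcube of $R$ lies in $D_n$ and $k_R^n=0$. In both cases $\beta_R=0$. Moreover, a compact subset of $\Xi$ meets only finitely many cubes $\lambda P$, $P\in\cW$, as $\rho\le c\,\ell(P)$ on $\lambda P$. So $G_\beta$ is locally a step function, and $u_n$ is bounded and locally Lipschitz with $|\nabla u_n|\le G_\beta$ a.e. It vanishes near $D$. By \eqref{e-G} and Lemma~\ref{l-B} its restriction lies in $\tW(\Omega)$, and
\begin{equation}\label{e-energy}
 \int_\Omega|\nabla u_n|^p\dd x\le c\sum_{P\ne Q_0}\sigma_P\beta_P^p\le c\|a\|^p
\end{equation}
with $c$ independent of $n$ and $a$.

Let $x\in\Omega\setminus D_n$ have the unique branch $(Q_i)$. Let $\gamma$ be an admissible curve, let $(R_i)$ be a branch of its endpoint, and take $j$ from Lemma~\ref{l-curve}. For large $i$ we have $R_i\subset D_n$ and so $y_{R_i}=0$. Therefore
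\[
 \int_\gamma G_\beta\dd s\ge\sum_{i>j}a_{Q_i}+\sum_{i>j}|\Delta y_{R_i}|\ge\sum_{i>j}a_{Q_i}+y_{R_j},
 \qquad y_{R_j}=\sum_{i\le j}b_{R_i}\prod_{t=i}^j(1-k^n_{R_t}).
\]
For $i\le j$ we have $R_i\in N(Q_i)$ and hence $b_{R_i}\ge a_{Q_i}$. This gives a bound that no longer depends on $\gamma$:
\[
 u_n(x)\ge\sum_{i\ge0}a_{Q_i}\prod_{t\ge i}\Big(1-\max_{R\in N(Q_t)}k_R^n\Big).
\]
By \eqref{e-eventually} the product tends to $(1-k^*_{Q_i})g(x)/g_{Q_i}$ as $n\to\infty$. Since $\sup_Qk_Q<1$,
\begin{equation}\label{e-lower}
 Ta\le c\liminf_{n\to\infty}u_n\qquad\text{a.e.\ in }\Omega.
\end{equation}

\subsection*{Step 5: Necessity}
Assume \eqref{e-weighted}. Fatou's lemma, \eqref{e-energy} and \eqref{e-lower} give the inequality in \eqref{e-Tbound} for finitely supported $a$, and monotone convergence gives it for all $a\ge0$.

Suppose that $k_{Q_0}=0$. Then $k=0$ on $\cT$ by \eqref{e-rec}, so $g=1$. Apply Step~4 to $a=\one_{\{Q_0\}}$, for which $b=a$ and $Ta=1$. Off the root $\beta=k^nz$, so by \eqref{e-B} the sum in \eqref{e-energy} is at most $p\Cp_n(Q_0)$. This tends to $0$, and we get $\int_\Omega\omega=0$, a contradiction. Hence $k_{Q_0}>0$ and the proof is complete. \qed

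\section{Proof of Theorem~\ref{t-all}}\label{sec-all}

\noindent We first show that it suffices to estimate one strip at a time. The argument is a variant of Wannebo's absorption method \cite{Wan}.

\begin{lemma}\label{l-strip}
If $\int_{\Omega_r}|u|^p\le Ar^p\int_\Omega|\nabla u|^p$ for all $r>0$ and $u\in V$, then \eqref{e-hardy} holds on $V$.
\end{lemma}

\begin{proof}
Let $u\in V$ vanish near $D$, so that $H:=\int_\Omega|u/\delta|^p$ is finite. For $L\ge2$ and $s\in\R$ apply the assumption with $r=e^s$ to $(1-|\log\delta-s|/L)_+u$. This gives
\[
 \int_{\{s-1<\log\delta<s\}}|u/\delta|^p\le(4e)^pA\int_{\{|\log\delta-s|<L\}}|\nabla u|^p+L^{-p}|u/\delta|^p.
\]
Integration in $s$ yields $H\le2L(4e)^pA\big(\int_\Omega|\nabla u|^p+L^{-p}H\big)$. As $p>1$, the last term is absorbed for large $L$.
\end{proof}

\begin{proposition}\label{p-sets}
Assume \eqref{e-N}. Suppose there are measurable sets $F_r\subset\Omega$ such that for all $r>0$, $u\in V$ and $x\in\R^d$
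\begin{equation}\label{e-sets}
 \int_{\Omega\setminus F_r}|u|^p\le cr^p\int_\Omega|\nabla u|^p,\qquad
 \int_{B(x,r)\cap F_r}\delta^{-p}\le cr^{-p}|\Omega\cap B(x,2r)|.
\end{equation}
Then \eqref{e-hardy} holds on $V$.
\end{proposition}

\begin{proof}
Let $u\in V$ vanish near $D$. Put $E:=\int_\Omega|\nabla u|^p$ and $H(s,r):=\int_{\Omega_r\setminus\Omega_s}|u/\delta|^p$. Cover $\R^d$ by balls $B_i$ of radius $r$ such that the $4B_i$ have bounded overlap. For $y\in B_i\cap\Omega_r$ we have $2B_i\subset B(y,3r)\subset4B_i$ and therefore
\[
 A_ru(y)^p\le|\Omega\cap2B_i|^{-1}\int_{4B_i\cap\Omega_{4r}}|u|^p.
\]
The second part of \eqref{e-sets} now gives $\int_{F_r\cap\Omega_r}(A_ru/\delta)^p\le cr^{-p}\int_{\Omega_{4r}}|u|^p$. On $F_r$ use $|u|\le KA_ru+(|u|-KA_ru)_+$ and \eqref{e-N}. Off $F_r$ use the first part of \eqref{e-sets}. For $s<r$ we obtain
\begin{equation}\label{e-two}
 H(s,r)\le cr^{-p}\int_{\Omega_{4r}}|u|^p+c(r/s)^pE.
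\end{equation}

Let $\theta\in{]0,1/4]}$ and $J:=\sup_{r>0}H(\theta r,r)<\infty$. Then
\begin{equation}\label{e-J}
 r^{-p}\int_{\Omega_r}|u|^p\le\sum_{i\ge0}\theta^{ip}H(\theta^{i+1}r,\theta^ir)\le2J.
\end{equation}
For $R\in[r,r/\theta]$ estimate $H(\theta r,r)\le H(\theta r,R)$ by \eqref{e-two}, and integrate against $\mathrm dR/R$. By Fubini's theorem and \eqref{e-J},
\[
 \int_r^{r/\theta}R^{-p}\int_{\Omega_{4R}}|u|^p\,\frac{\mathrm dR}R\le r^{-p}\int_{\Omega_r}|u|^p+4^pH(r,r/\theta^2)\le(2+2\cdot4^p)J.
\]
Hence $J\le cJ/\log(1/\theta)+c\theta^{-2p}E$ with $c$ independent of $\theta$ and $u$. A small $\theta$ gives $J\le cE$. By \eqref{e-J} and density, Lemma~\ref{l-strip} applies.
\end{proof}

We now prove the theorem. Truncation shows that $w:=w_r$ satisfies $0\le w\le1$. Its Euler--Lagrange equation is
\begin{equation}\label{e-EL}
 r^p\int_\Omega|\nabla w|^{p-2}\nabla w\cdot\nabla\varphi=\int_\Omega(1-w)^{p-1}\varphi,\qquad\varphi\in V.
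\end{equation}

Assume \eqref{e-N} and \eqref{e-T}. For bounded $u\in V$ take Picone's test function $\varphi=|u|^p(1+w)^{1-p}$. With $t:=|u||\nabla w|/(1+w)$, the integrand on the left of \eqref{e-EL} is at most $p|\nabla u|t^{p-1}-(p-1)t^p\le|\nabla u|^p$. Thus
\[
 \int_{\{w\le1/2\}}|u|^p\le3^{p-1}r^p\int_\Omega|\nabla u|^p,
\]
and truncation extends this to all $u\in V$. So Proposition~\ref{p-sets} applies with $F_r=\{w_r>1/2\}$.

Conversely, assume \eqref{e-hardy}. Then \eqref{e-N} holds because $\delta<r$ on $\Omega_r$. Let $\zeta:\R^d\to[0,1]$ be $1/r$-Lipschitz, equal to $1$ on $B(x,r)$ and to $0$ outside $B(x,2r)$. Taking $\varphi=\zeta^pw$ in \eqref{e-EL} gives
\[
 \int_\Omega(r\zeta|\nabla w|)^p\le\int_{\Omega\cap B(x,2r)}1+p(r\zeta|\nabla w|)^{p-1}.
\]
By Young's inequality, $\int_\Omega|\nabla(\zeta w)|^p\le cr^{-p}|\Omega\cap B(x,2r)|$. Hardy's inequality for $\zeta w$ yields \eqref{e-T}. \qed

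\section{The non-concentration condition}\label{sec-N}

\noindent As before, $B_i$ are balls of radius $r$ that cover $\R^d$ and whose dilates $4B_i$ have bounded overlap.

\begin{proof}[Proof of Theorem~\ref{t-N}]
(i) By the open mapping theorem the extensions can be chosen with controlled norm. So $V\hookrightarrow L^p(\Omega)$ is compact. The usual compactness argument gives
\begin{equation}\label{e-PW}
 \inf\{\|u-t\|_{L^p(\Omega)}:t\in\R,\ t\one\in V\}\le c\|\nabla u\|_{L^p(\Omega)},\qquad u\in V.
\end{equation}
Extending $u-t$ and adding $t$, we find an extension $v\in W^{1,p}_{\mathrm{loc}}(\R^d)$ of $u$ with $\|\nabla v\|_{L^p}\le c\|\nabla u\|_{L^p(\Omega)}$. Let $t_i$ be the mean of $v$ over $4B_i$. On $\Omega\cap B_i$,
\[
 |u|-A_ru\le|u-t_i|+A_r(u-t_i),\qquad A_r(u-t_i)^p\le|\Omega\cap B_i|^{-1}\int_{4B_i}|v-t_i|^p.
\]
Poincar\'e's inequality on $4B_i$ gives $\int_{\Omega\cap B_i}(|u|-A_ru)_+^p\le cr^p\int_{4B_i}|\nabla v|^p$. Sum over $i$.

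(ii) We use De Giorgi's iteration. Choose $r_0$ so small that, for functions supported in a ball of radius $2r_0$, the assumption holds with $\|\nabla u\|_{L^p}$ on the right. Let $u\ge0$, let $B$ have radius $r\le r_0$, and let $t>0$. Put $B^j:=(1+2^{-j})B$, $t_j:=(1-2^{-j})t$ and
\[
 Y_j:=\int_{\Omega\cap B^j}(u-t_j)_+^p,\qquad E:=r^p\int_{\Omega\cap2B}|\nabla u|^p.
\]
Apply the assumption to $(u-t_{j+1})_+$ times a cutoff between $B^{j+1}$ and $B^j$. By Chebyshev's inequality,
\[
 Y_{j+1}\le c\,(2^{jp}t^{-p}Y_j)^{p/d}\,r^{-p}(E+2^{jp}Y_j).
\]
If $Y_j>E$ for all $j$, then $Z_j:=t^{-p}r^{-d}Y_j$ satisfies $Z_{j+1}\le c\,2^{jp(1+p/d)}Z_j^{1+p/d}$. Hence $Z_j\to0$ provided $Z_0$ is below a fixed constant. So, for a suitable $K_0$ and $t\ge K_0(r^{-d}Y_0)^{1/p}$, in any case
\[
 \int_{\Omega\cap B}(u-t)_+^p\le\inf_jY_j\le E.
\]
Given $R>0$, take $r:=\min\{R,r_0\}$. For $y\in\Omega\cap B$ we have $2B\subset B(y,3R)$ and $|\Omega\cap B(y,3R)|\le cr^d$. Thus $(r^{-d}Y_0)^{1/p}\le cA_Ru(y)$. Summing over $B=B_i$ proves \eqref{e-N} at scale $R$.
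\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-EHR}]
Put $V:=\WD(\Omega)$ and fix $q\in{]\max\{1,d-l\},p[}$. Let $v\in C_0^\infty(\R^d\setminus D)$, $x\in\Omega$ and $r:=2\delta(x)$. For $\xi\in D\cap B(x,r)$, the Riesz potential estimate on a ball bounds $|v(x)|=|v(x)-v(\xi)|$ by a multiple of the integral in Lemma~\ref{l-pot} with $f=|\nabla v|$. So $|v|\le c\,\delta\,M(|\nabla v|^q)^{1/q}$ on $\Omega$. The maximal theorem, density and the open mapping theorem give
\begin{equation}\label{e-inhom}
 \|u/\delta\|_{L^p(\Omega)}\le c\|u\|_{W^{1,p}(\Omega)},\qquad u\in V.
\end{equation}
By \eqref{e-PW} it remains to show $\one\notin V$. We use a measure density argument in the spirit of \cite{HKT}.

Suppose $\one\in V$. Then $|\Omega_r|\le cr^p$ by \eqref{e-inhom}, and $V$ contains all Lipschitz functions. Choose $\kappa\in{]\max\{d,p\},p+l[}$ and put $\theta:=1-p/\kappa$. By extension, $V\hookrightarrow L^{p/\theta}(\Omega)$. For $x\in\Omega$ let $h(r):=r^{-\kappa}|\Omega\cap B(x,r)|$. Applying the embedding to a cutoff function gives $h(r)\ge c_0h(r/2)^\theta$ for $r\le1$, with $c_0\le1$ independent of $x$. Since $h(r)\to\infty$ as $r\to0$, induction over dyadic scales yields $h\ge c_0^{1/(1-\theta)}$ on $]0,1]$. By continuity this also holds for $x\in D$. As $\mathcal H_l^\infty(D)>0$, a maximal $2r$-separated subset of $D$ has at least $cr^{-l}$ points. Hence $|\Omega_r|\ge cr^{\kappa-l}$, which is impossible for small $r$ because $\kappa-l<p$.
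\end{proof}

\section{Proof of Theorem~\ref{t-inner}}\label{sec-inner}

\subsection*{Step 1: Consequences of inner uniformity}
Let $\gamma:[0,r]\to\Omega$ be parametrized by arc length, with $\gamma(0)=x$ and $\dist_{\partial\Omega}(\gamma(t))\ge2\eps t$. The ball $B_t:=B(\gamma(t),\eps t)$ lies in $\Omega\cap B(x,2t)$. For $u\in W^{1,p}(\Omega)$, the $t$-derivative of the mean $u_{B_t}$ is bounded by twice the mean of $|\nabla u|$ over $B_t$. Integrating in $t$, we get at Lebesgue points $x$
\begin{equation}\label{e-carrot}
 |u(x)-u_{B_r}|\le c\int_{\Omega\cap B(x,2r)}|\nabla u(z)|\,|z-x|^{1-d}\dd z\le c\,r\,M(|\nabla u|)(x).
\end{equation}
Such a curve exists for all $x\in\Omega$ and $r\le r_0:=\diam(\Omega)/6$, since $x$ can be joined to a point at distance at least $2r_0$. With $r=\min\{R,r_0\}$ we have $|u_{B_r}|\le cA_Ru(x)$, so \eqref{e-carrot} implies \eqref{e-N}.

Moreover, $d_\Omega$-balls of radius $2r\le2r_0$ have measure at least $cr^d$, so $(\Omega,d_\Omega)$ is totally bounded. Thus any sequence with $\delta(x_n)\to0$ has a subsequence with summable consecutive $d_\Omega$-distances. Joining its points gives a rectifiable curve that ends in $D$. It follows that $\delta_\Omega$ is bounded and that $\delta_\Omega(x)\to0$ as $\delta(x)\to0$.

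\subsection*{Step 2: Necessity}
Take the cutoff $\zeta$ from Section~\ref{sec-all} and put $u:=\zeta\min\{1,(2\delta_\Omega/r-1)_+\}$. This function is locally Lipschitz, vanishes near $D$ by Step~1, and satisfies $|\nabla u|\le3r^{-1}\one_{B(x,2r)}$ a.e. Hardy's inequality for $u$ gives \eqref{e-aikawa}.

\subsection*{Step 3: Sufficiency}
We first argue as in \cite{KL}. Let $u\in W^{1,p}(\Omega)$ vanish near $D$, let $x$ be a Lebesgue point and let $\xi\in D_x$. There are points $x'\in\Omega$ arbitrarily close to $\xi$ with $d_\Omega(x,x')\le2\delta_\Omega(x)$. Apply \eqref{e-carrot} to both halves of an inner uniform curve from $x$ to $x'$, and let $x'\to\xi$. As $u$ vanishes near $\xi$,
\[
 |u(x)|\le c\int_{\Omega\cap B(x,4\delta_\Omega(x)/\eps)}|\nabla u(z)|\big(|z-x|^{1-d}+|z-\xi|^{1-d}\big)\dd z.
\]
Lemma~\ref{l-pot} with $q\in{]\max\{1,d-l\},p[}$ and the maximal theorem give $\|u/\delta_\Omega\|_{L^p}\le c\|\nabla u\|_{L^p}$. So $F_r:=\{\delta_\Omega>r\}$ satisfies the first part of \eqref{e-sets}. If $B(x,r)$ meets $F_r$, then $r\le\sup\delta_\Omega$, and $|\Omega\cap B(x,2r)|\ge cr^d$ by Step~1. Thus \eqref{e-aikawa} gives the second part, and Proposition~\ref{p-sets} applies. \qed

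\begin{remark}
Remove from the open unit square the cusps
\[
 \{x:0\le x_2\le s_j,\ |x_1-2^{-j}|\le(s_j-x_2)^2\},\qquad s_j:=2^{-j-2},\quad j\ge1,
\]
and let $D$ be its left side. The result is an inner uniform Jordan domain. Moving vertically to a height of at least $x_1/2$ and then to the left shows that $\delta_\Omega\le2\delta$ and that $D$ is $1$-thick from inside. So \eqref{e-aikawa} holds, and with it Hardy's inequality for all $p>1$. Every neighborhood of $D$ contains inward Neumann cusps, around which no $W^{1,p}$-extension exists. Hence neither \cite[Thm.~3.1]{EHR} nor its generalization in \cite[Sec.~9]{EHR} applies.
\end{remark}

\section{A local version}\label{sec-local}

\noindent The regularity of $\Gamma$ is often described by charts rather than by an envelope. Suppose that $\overline\Gamma$ is covered by open sets $U_1,\dots,U_n$ for which each $\Lambda_i:=\Omega\cap U_i$ is a hyperbolic domain. This includes the Lipschitz and $(\eps,\delta)$-charts of \cite{EHR}. Choose $\zeta_i\in C_0^\infty(U_i)$ such that $\zeta_0:=1-\sum_{i\ge1}\zeta_i$ vanishes near $\overline\Gamma$. Put
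\[
 E_i:=\partial\Lambda_i\cap(D\cup\partial U_i)\quad(i\ge1),\qquad(\Lambda_0,E_0):=(\Omega,\partial\Omega).
\]
The sets $E_i$ are closed and non-empty. Each pair $(\Lambda_i,E_i)$ has a hyperbolic envelope, namely $\Lambda_i$ for $i\ge1$ and a ball for $i=0$.

\begin{corollary}
In this situation \eqref{e-hardy} holds on $\tW(\Omega)$ if and only if Poincar\'e's inequality holds there and, for large $m$, condition \eqref{e-C} holds for each pair $(\Lambda_i,E_i)$ with the weight $\omega_i:=|\zeta_i|^p\delta^{-p}$. Indices with $\omega_i=0$ are omitted.
\end{corollary}

\begin{proof}
Hardy's inequality implies Poincar\'e's. A function in $W^{1,p}(\Lambda_i)$ that vanishes near $E_i$ extends by zero to an element of $\tW(\Omega)$. So \eqref{e-hardy} implies \eqref{e-weighted} for $(\Lambda_i,E_i,\omega_i)$, and Theorem~\ref{t-tree}(ii) applies.

Conversely, let $u\in W^{1,p}(\Omega)$ vanish near $D$. Choose smooth $\chi_i$ equal to $1$ on the support of $\zeta_i$, with $\chi_0=0$ near $\overline\Gamma$ and $\chi_i\in C_0^\infty(U_i)$ for $i\ge1$. Then $\chi_iu$ vanishes near $E_i$, and Theorem~\ref{t-tree}(i) gives $\|\zeta_iu/\delta\|_{L^p(\Omega)}\le c\|u\|_{W^{1,p}(\Omega)}$. Sum over $i$ and use Poincar\'e's inequality.
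\end{proof}

\end{document}
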